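\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prp}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\M}{\mathcal M}
\newcommand{\J}{\mathcal J}
\newcommand{\tw}{\widetilde w}
\newcommand{\TV}{\mathrm{TV}}

\title[Ballistic aggregation equation]{Ballistic aggregation equation: Uniqueness and global stability of isotropic self-similar profiles for moderately hard kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the scaling hypothesis for isotropic solutions of the ballistic aggregation equation with collision rate $(m^{1/d}+m_*^{1/d})^{\kappa}|v-v_*|^{\g}$, in every dimension $d\geq2$, when $\kappa,\g\geq0$ are small. There is exactly one normalized self-similar profile. It attracts, at an algebraic rate, every isotropic measure solution with a few finite moments, and no smallness or regularity of the data is required. The similarity is of the second kind: the typical momentum grows like the typical mass to the power $\frac12-\frac{\g}{3d}+o(\g)$. For these rates this solves the convergence problem raised by Escobedo and Mischler, who had settled the constant kernel, and answers their two open questions.
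\end{abstract}

\maketitle

\section{Introduction}

We determine the long-time behaviour of a gas of clusters that stick on contact, at a rate depending on both their masses and their relative velocity.

\subsection{Ballistic aggregation equation}
A cluster is described by $y=(m,p)\in Y=(0,\infty)\times\R^d$, where $m$ is its mass, $p$ its momentum and $v=p/m$ its velocity. Two clusters $y,y_*$ merge into $y'=y+y_*$. Mass and momentum are conserved and kinetic energy is lost. In the spatially homogeneous kinetic description, the distribution $f_t$ of clusters solves
\begin{equation}\label{eq}
\frac{d}{dt}\la f_t,\phi\ra=\frac12\iint K(y,y_*)\,\Delta\phi\;f_t(dy)f_t(dy_*),\qquad \Delta\phi=\phi(y')-\phi(y)-\phi(y_*),
\end{equation}
for all bounded Borel functions $\phi$. We consider the kernels
\begin{equation}\label{ker}
K=\Lambda\,|v-v_*|^\g,\qquad \Lambda=(m^{1/d}+m_*^{1/d})^\kappa,\qquad \kappa,\g\geq0,
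\end{equation}
and set $\lambda=\kappa/d$ and $\e=\kappa+\g$. Hard spheres correspond to $(\kappa,\g)=(d-1,1)$. For the Cauchy theory we refer to \cite{RV,ELM,FM}.

The scaling hypothesis asserts that $f_t$ approaches a universal profile, with a typical mass $\ell\sim t^\alpha$ and a typical momentum $\ell^\beta$. Counting collisions gives one relation between the exponents,
\begin{equation}\label{hyper}
\alpha^{-1}=1-\lambda+\g(1-\beta).
\end{equation}
No conservation law fixes $\beta$. Carnevale, Pomeau and Young \cite{CPY} treated the momenta of merging clusters as uncorrelated. This gives $\beta=\frac12$, hence $\alpha=2d/(d+2)$ for hard spheres. Trizac and Krapivsky \cite{TK} argued that velocity correlations invalidate this prediction; see also \cite{BOK}.

The closest rigorous work is that of Escobedo and Mischler \cite{EM}. They prove convergence to self-similarity for the constant kernel and construct self-similar solutions for some kernels depending on the masses only. For hard spheres they obtain an upper bound on one moment. They leave open the existence and attractivity of self-similar solutions when the rate depends on both mass and momentum. They also ask two weaker questions about such rates. Is there one for which the moment with the homogeneity of the kernel behaves like $1/t$? Can the behaviour of some moment, divided by the number of clusters, be determined?

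\subsection{The scaling problem}
Write $r=|p|$ and
\[
U=m^{-1/2}+m^2+r^4,\qquad W=U+r^{-1/2}.
\]
We call a nonzero measure $f\geq0$ on $Y$ \emph{admissible} if it is invariant under rotations of $p$ and $\la f,W+r^2/m\ra<\infty$. Identical particles with Maxwellian velocities are an example, and so are identical particles with a common nonzero speed and uniform directions. A \emph{solution} is a family of admissible measures, continuous in total variation, that satisfies \eqref{eq} and has $\la f_t,W\ra$ locally bounded. Each admissible datum generates exactly one global solution (Lemma \ref{cauchy}).

To an admissible $f$ we attach
\[
N=\la f,1\ra,\qquad P=\la f,r^2\ra,\qquad \ell=\la f,m\ra/N,\qquad \varpi=\big(P/(dN)\big)^{1/2},
\]
and the measure $\mu[f]$ given by $\la\mu[f],\phi\ra=N^{-1}\la f,\phi(m/\ell,p/\varpi)\ra$. This measure is \emph{normalized}: it is a probability measure with $\la\mu,m\ra=1$ and $\la\mu,r^2\ra=d$. A solution is \emph{self-similar} if $\mu[f_t]$ does not depend on $t$, and this measure is then its \emph{profile}. For $\e=0$ the profile is
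\[
G_0(m,p)=e^{-m}(2\pi m)^{-d/2}e^{-|p|^2/(2m)}.
\]
Our main result reads as follows, with $\mathcal W_1$ the Wasserstein distance of order one.

\begin{theo}\label{main}
Let $d\geq2$. There are $\e_0,c>0$, depending only on $d$, such that the following holds when $\kappa+\g\leq\e_0$.
\begin{enumerate}
\item Equation \eqref{eq} has self-similar solutions, and they all have the same profile $G$.
\item There is $\beta\in(0,\frac12]$, depending only on $d,\kappa,\g$, with the following property. Let $\alpha$ be given by \eqref{hyper}. For every solution $f$ there are $A_1,A_2>0$ such that, as $t\to\infty$,
\begin{gather*}
\mathcal W_1(\mu[f_t],G)=O(t^{-c}),\\
\ell(t)=A_1t^{\alpha}\big(1+O(t^{-c})\big),\qquad \varpi(t)=A_2t^{\alpha\beta}\big(1+O(t^{-c})\big).
\end{gather*}
\end{enumerate}
\end{theo}

The threshold $\e_0$ does not depend on the initial datum. The next result identifies the exponent to first order.

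\begin{theo}\label{expo}
In Theorem \ref{main}, $\beta<\frac12$ whenever $\g>0$. Moreover, as $\kappa+\g\to0$,
\[
\|G-G_0\|_{\TV}\to0,\qquad \beta=\frac12-\frac{\g}{3d}\big(1+o(1)\big).
\]
\end{theo}

So for $\g>0$ the number of clusters decays strictly more slowly than the argument of \cite{CPY} predicts. The two questions of \cite{EM} are answered as follows.

\begin{cor}\label{mom}
In Theorem \ref{main}, let $a,b\in\R$ satisfy $m^ar^b\leq CW^\delta$ for some $\delta<1$. Then $\la f_t,m^ar^b\ra/N(t)$ is asymptotic to a positive constant times $t^{\alpha(a+\beta b)}$. In particular $t\,\la f_t,m^\lambda|v|^\g\ra$ has a finite positive limit.
\end{cor}

\subsection{Notations}
We write $u=v-v_*$, $y'=(m',p')$, $r'=|p'|$ and $\phi_*=\phi(y_*)$. Double integrals are over $(y,y_*)$, with the measures written in that order. The angle between $p$ and $p_*$ is $\vartheta$, and $\A$ is the average over the direction of $p_*$. We set
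\begin{gather*}
K_\vee=\Lambda\max(|v|,|v_*|)^\g,\qquad \mathsf q=\frac{\min(|v|,|v_*|)}{\max(|v|,|v_*|)},\\
\mathsf b=m^\lambda|v|^\g,\qquad \mathsf s=1+|\log\sin\vartheta|.
\end{gather*}
The constants $c,C>0$ depend only on $d$ and on parameters already fixed. The symbol $o(1)$ denotes a quantity that tends to $0$ with $\e$, uniformly in the solution and in time. We always assume that $\e$ is small enough.

We use the weights
\[
w_a=m^{-a/2}+m^{1+a}+r^{2+2a},\qquad w=w_{1/2},\qquad \tw=w_{3/4}.
\]
They satisfy $w_a\geq1$ and $w_a(y')\leq C(w_a(y)+w_a(y_*))$. Comparing exponents gives
\begin{equation}\label{young}
U^{1/20}w_{1/4}\leq Cw,\qquad U^{1/20}w\leq C\tw,\qquad \tw\leq CU^{7/8}.
\end{equation}
Fix $\theta=0.99$ and put $\partial_1=m\partial_m$, $\partial_2=r^\theta\partial_r$. Derivatives of functions of $(y,y_*)$ are taken at fixed $m_*,r_*,\vartheta$. For $C^1$ functions $\phi$ of $(m,r)\in(0,\infty)^2$ and isotropic signed measures $h$, let
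\begin{gather*}
\|\phi\|=\sup\Big(\frac{|\phi|}{w}+\frac{|\partial_1\phi|+|\partial_2\phi|}{\tw}\Big),\qquad
\|\phi\|_-=\sup\frac{|\phi|+|\partial_1\phi|+|\partial_2\phi|}{w_{1/4}},\\
\|h\|_*=\sup_{\|\phi\|\leq1}|\la h,\phi\ra|.
\end{gather*}
Then $\|\phi\|\leq C\|\phi\|_-$, and $\mathcal W_1(\mu,\nu)\leq C\|\mu-\nu\|_*$ for normalized admissible $\mu,\nu$.

\subsection{Strategy and intermediate results}
For a solution $f$, put $s=\log(N(0)/N(t))$ and $\mu_s=\mu[f_t]$. Define
\[
\bar K(\mu)=\iint K\,\mu\mu,\qquad k_\mu=\frac{K}{\bar K(\mu)},\qquad \beta(\mu)=\frac12+\frac1d\iint k_\mu\,p\cdot p_*\,\mu\mu,
\]
and $D_\beta=m\partial_m+\beta r\partial_r$. A direct computation gives
\begin{gather}
\frac d{ds}\la\mu,\phi\ra=\iint k_\mu\Delta\phi\,\mu\mu+\la\mu,\phi-D_{\beta(\mu)}\phi\ra,\label{norm}\\
\frac{d\log\ell}{ds}=1,\qquad\frac{d\log\varpi}{ds}=\beta(\mu),\qquad \frac{ds}{dt}=\frac12\bar K(\mu)N\ell^{\lambda-\g}\varpi^\g.\label{scales}
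\end{gather}
We call $\mu_s$ a \emph{normalized solution}.

The kernel is not uniformly close to $1$. If the masses or speeds are spread over many scales, the dynamics is far from the solvable one, however small $\e$ is. The first step shows that this situation is transient.

\begin{prp}\label{absorb}
There is $C_0=C_0(d)$ such that, for small $\e$, every solution satisfies $N(t)\to0$ and
\[
\la\mu[f_t],W+r^2/m\ra\leq C_0\qquad\text{for all large }t.
\]
\end{prp}

Let $\M$ be the set of normalized admissible measures with $\la\mu,W\ra\leq C_1$. The constant $C_1=C_1(d)\geq C_0$ is chosen in Section \ref{secref}. The second step provides a solution with a large smooth component.

\begin{prp}\label{ref}
The normalized solution $\nu_s$ with $\nu_0=G_0$ stays in $\M$, and $\sup_{s\geq0}\|\nu_s-G_0\|_{\TV}=o(1)$.
\end{prp}

The last step compares an arbitrary solution, possibly singular, with such a solution.

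\begin{prp}\label{contr}
There are $\delta_0,c,C>0$ such that the following holds for small $\e$. Let $\mu_s,\nu_s$ be normalized solutions with $\mu_s,\nu_s\in\M$ and $\|\nu_s-G_0\|_{\TV}\leq\delta_0$ for all $s\geq s_0$. Then
\[
\|\mu_s-\nu_s\|_*\leq Ce^{-c(s-s_0)}\qquad(s\geq s_0).
\]
\end{prp}

\subsection{Main features of the result}
To our knowledge, Theorem \ref{main} is the first uniqueness or convergence theorem for self-similar solutions of \eqref{eq} with a rate depending on the relative velocity. For the one-variable Smoluchowski equation, the solvable kernels are treated in \cite{MP}. Perturbations of the constant kernel of homogeneity zero are treated in \cite{NTV,Th} for uniqueness and in \cite{CT} for convergence. In those problems the scaling exponents are known in advance, whereas here $\beta$ is one of the unknowns.

Several ingredients are borrowed. The scheme of uniform a priori bounds followed by a spectral gap inherited from a solvable model is used in \cite{CT}, and in \cite{ABCLT} for the one-dimensional inelastic Boltzmann equation with rate $|u|^\g$. From \cite{ABCLT} we also take the use of the limit $(|u|^\g-1)/\g\to\log|u|$ in a weakly broken conservation law. There it selects a temperature, and here it gives the first correction to $\beta$. The monotonicity of $P$ appears in \cite{FM,EM}. Fourier distances go back to \cite{GTW}. Combining a Lyapunov function with a gradient estimate to contract a Wasserstein-type norm follows \cite{HM}.

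The result is perturbative in the kernel. It does not reach hard spheres, and we do not compute $\e_0$. It does not cover $d=1$ or anisotropic data, since averages over directions are used throughout.

\subsection{Organisation of the paper}
Section \ref{sec2} proves Proposition \ref{absorb}. Section \ref{sec3} compares the equation with the solvable one and proves Proposition \ref{ref}. Section \ref{sec4} proves Proposition \ref{contr} and the main results. Angular estimates and the Cauchy theory are in Appendix \ref{app}.

\section{Uniform moment estimates}\label{sec2}

Since $cf_{ct}$ is a solution whenever $f_t$ is, we assume in this section that $\la f,m\ra=1$. Put $M=\la f,m^2\ra$ and $E=\la f,r^2/m\ra$. The word \emph{eventually} means for all $t$ beyond a time that may depend on $f,\kappa,\g$. Differential inequalities are meant in integrated form, as justified by Lemma \ref{cauchy}.

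\subsection{Control of momentum and mass}
The moment $P$ is conserved when $\g=0$. In general it varies slowly.

\begin{lem}\label{lemP}
Let $I=\iint\mathsf qK_\vee rr_*\,ff$. Then
\[
0\leq-\dot P\leq C\g I,\qquad I\leq CP|\dot N|/N,\qquad I\leq CM^\lambda E^{1+\g/2}.
\]
In particular $P(t)\geq P(0)(N(t)/N(0))^{C\g}$.
\end{lem}

\begin{proof}
We have $\dot P=\iint Kp\cdot p_*\,ff$ and $\A[K_\vee p\cdot p_*]=0$. The first claim thus follows from Lemma \ref{ang}(b),(c). Next,
\[
\mathsf qK_\vee rr_*=\Lambda mm_*\max(|v|,|v_*|)^\g\min(|v|,|v_*|)^2\leq\Lambda mm_*\min\big(|v|^\g|v_*|^2,\,|v_*|^\g|v|^2\big).
\]
By symmetry we may restrict to $m\geq m_*$, where $\Lambda\leq Cm^\lambda$ and $m^\lambda m_*\leq m\,m_*^\lambda$. The integrand is then at most $Cr^2\mathsf b_*$, so $I\leq CP\la f,\mathsf b\ra$. Lemma \ref{ang}(a) gives $|\dot N|\geq\frac12N\la f,\mathsf b\ra$, and the second claim follows. The integrand is also at most $Cm^{1+\lambda}|v|^\g\,m_*|v_*|^2$, and H\"older's inequality gives the third claim.
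\end{proof}

We now introduce a clock $\tau$ by
\[
\dot\tau=\omega:=\tau^\lambda E^{\g/2},\qquad\tau(0)=M(0).
\]
Primes on functions of time denote $d/d\tau$. For $\zeta>0$ let $B_\zeta=\la f,1-e^{-\zeta m}\ra$.

\begin{lem}\label{lemB}
We have $M\leq2\tau$ and $\tau\to\infty$. Eventually $N\geq B_{8/\tau}\geq3/(2\tau)$.
\end{lem}

\begin{proof}
Note that $\A K\leq2^\kappa(m+m_*)^\lambda(|v|^2+|v_*|^2)^{\g/2}$. For an isotropic function $z\geq0$ with $Z=\la f,z\ra$, Jensen's inequality therefore gives
\[
\iint Kzz_*\,ff\leq(1+o(1))Z^2\Big(\frac{\la f,zm\ra}Z\Big)^\lambda\Big(\frac{\la f,z|v|^2\ra}Z\Big)^{\g/2}.
\]
With $z=m$ we obtain $M'\leq(1+o(1))(M/\tau)^\lambda$, hence $M\leq2\tau$.

For $z=1-e^{-\zeta m}$ we have $\Delta z=-zz_*$ and $z\leq\zeta m$. So $x=\zeta/B_\zeta\geq1$ satisfies $x'\leq\frac12(1+o(1))\zeta x^{\lambda+\g/2}$, and
\begin{equation}\label{xb}
x^{1-\lambda-\g/2}\leq x|_{t=0}+\tfrac12(1+o(1))\zeta\tau.
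\end{equation}

Suppose that $\tau$ stays bounded. By \eqref{xb} with $\zeta=1$, $N$ is bounded below. Since $\|\partial_tf\|_{\TV}\leq3|\dot N|$, the measures $f_t$ converge in total variation to a nonzero measure that does not charge $\{p=0\}$. As $E$ is nonincreasing, it is then bounded below, and so is $\dot\tau$. This is a contradiction.

Finally, $x|_{t=0}\to1$ as $\zeta\to0$. Taking $\zeta=8/\tau$ in \eqref{xb} gives $x\leq16/3$ eventually, which is the last claim.
\end{proof}

\subsection{Control of the energy}
Set $X=\tau E/P$. Lemmas \ref{lemP} and \ref{lemB} give
\begin{equation}\label{Pslow}
I\leq C\omega E,\qquad \tau|P'|\leq C\g XP.
\end{equation}

\begin{lem}\label{lemE}
Eventually $X\leq72$.
\end{lem}

\begin{proof}
We start from $-\dot E\geq\frac12\iint\Lambda|u|^{2+\g}\frac{mm_*}{m'}\,ff$. Let $\zeta=8/\tau$ and $q=\int_0^\zeta e^{-\zeta'm'}d\zeta'$. Then $q\leq\min(1/m',\zeta)\leq(m')^{\lambda-1}\zeta^\lambda$ and $\Lambda\geq(m'/2)^\lambda$. Hence $\Lambda/m'\geq(\tau/16)^\lambda q$. We also have $|u|^{2+\g}\geq(E/40)^{\g/2}(|u|^2-E/40)$. It follows that
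\[
-E'\geq16^{-\lambda}40^{-\g/2}\Big(\frac12\iint q\,mm_*|u|^2\,ff-\frac E{10\tau}\Big).
\]
By isotropy and $e^{-\zeta'm}\geq1-\zeta m$,
\[
\frac12\iint q\,mm_*|u|^2\,ff=\int_0^\zeta\la f,me^{-\zeta'm}\ra\la f,m|v|^2e^{-\zeta'm}\ra\,d\zeta'\geq B_\zeta(E-\zeta P).
\]
Using Lemma \ref{lemB} when $E\geq\zeta P$, and $E'\leq0$ otherwise, we find that eventually
\begin{equation}\label{Eineq}
\tau E'\leq\Big(-\frac43+\frac{12}X\Big)E.
\end{equation}

Suppose that $X>72$ for all large $\tau$. Then $E=O(\tau^{-7/6})$, while Lemmas \ref{lemP} and \ref{lemB} give $1/P=O(\tau^{C\g})$. Hence $X\to0$, which is absurd. So $X\leq72$ at arbitrarily late times. By \eqref{Pslow} and \eqref{Eineq},
\[
\tau(\log X)'\leq-\tfrac13+12/X+C\g X.
\]
The right-hand side is negative for $X\in[72,144]$, so the bound persists.
\end{proof}

Define the rescaled measure $g=g_\tau$ by $\la g,\phi\ra=\tau\la f,\phi(m/\tau,p/\sqrt{\tau P})\ra$. It satisfies
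\[
\la g,m\ra=\la g,r^2\ra=1,\qquad\la g,m^2\ra\leq2,\qquad\la g,r^2/m\ra=X.
\]
In these variables $K/\omega$ becomes $X^{-\g/2}K$. For the monomials $\phi=m^ar^b$ used below, we therefore have eventually
\begin{equation}\label{geq}
\tau\la g,\phi\ra'\leq\tfrac12X^{-\g/2}\iint K\Delta\phi\,gg+\big(1-a-\tfrac b2+C\g\big)\la g,\phi\ra.
\end{equation}

\begin{lem}\label{lemF}
Eventually $F:=\la g,r^4\ra\leq C$ and $X\geq c$. In particular $X^{-\g/2}=1+o(1)$.
\end{lem}

\begin{proof}
The Cauchy--Schwarz inequality gives $\la g,mr^2\ra\leq(2F)^{1/2}$ and $1\leq X\la g,mr^2\ra$. Thus $X\geq(2F)^{-1/2}$.

Let $\chi=m+|v|^{1/2}$. Then $K\leq2^\kappa(\chi+\chi_*)^{\lambda+2\g}$, and Jensen's inequality gives, for any $z\geq0$,
\begin{equation}\label{jen}
\iint Kzz_*\,gg\leq(1+o(1))\la g,z\ra^{2-\lambda-2\g}\la g,z\chi\ra^{\lambda+2\g}.
\end{equation}
Moreover
\[
\la g,r^2\chi\ra\leq(2F)^{1/2}+X^{1/2}F^{1/4}\leq C(1+F)^{1/2}.
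\]
Expanding $(r')^4$ and using Lemma \ref{ang}(c), we get
\begin{equation}\label{r4}
\A[K\Delta r^4]\leq6r^2r_*^2\,\A K.
\end{equation}
Now \eqref{geq} and \eqref{jen} with $z=r^2$ yield $\tau F'\leq-\frac12F+C(1+F)^{C\e}$. The lemma follows.
\end{proof}

\subsection{Lower bound on the number of moving clusters}
For the constant kernel, $\tau N\to2$. Slow or light clusters are removed fast enough only if the number of their typical partners is close to this value. We prove this now.

\begin{lem}\label{lemC}
There is a compact set $\mathcal C\subset Y\setminus\{p=0\}$, invariant under rotations and depending only on $d$, such that eventually $g(\mathcal C)\geq1.8$.
\end{lem}

\begin{proof}
Fix $H>0$ and $\delta\in(0,1)$. For $|\xi|\leq H$ and a late time $\tau_1$, set
\[
\xi_1=\xi/\sqrt{\tau_1P(\tau_1)},\qquad z=1-\cos(\xi_1\cdot p),\qquad Z(\tau)=\tau_1\la f,z\ra.
\]
On $[\delta\tau_1,\tau_1]$ we have $P=(1+o(1))P(\tau_1)$ by \eqref{Pslow}, so $Z\leq H^2$ there. Taylor's formula and Lemma \ref{lemF} give
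\[
Z(\delta\tau_1)\geq\frac{|\xi|^2}{2d}-C\delta H^4-o(1).
\]
We have $\Delta z=-zz_*+\sin(\xi_1\cdot p)\sin(\xi_1\cdot p_*)$. The contribution of the first term to $\tau_1Z'$ is at least $-\frac12Z^2-o(1)$, by \eqref{jen} and Lemma \ref{lemF}. The second term integrates to zero against $K_\vee\,ff$. By Lemma \ref{ang}(b) and \eqref{Pslow}, its contribution is therefore at most
\[
C\g\,\tau_1^2|\xi_1|^2I/\omega\leq C\g H^2/\delta
\]
in modulus. So $\tau_1Z'\geq-\frac12Z^2-o(1)$ on $[\delta\tau_1,\tau_1]$.

We integrate this inequality, and choose first $\delta$ and then $\e$ small. Eventually
\[
\la g,1-\cos(\xi\cdot p)\ra\geq\frac{2|\xi|^2}{4d+|\xi|^2}-0.01\qquad\text{for all }|\xi|\leq H.
\]
The left-hand side is nonnegative for every $\xi$. Average over a centred Gaussian $\xi$ with covariance $L\,\mathrm{Id}$, choosing first $L$ and then $H$ large in terms of $d$. This gives $\la g,1-e^{-Lr^2/2}\ra\geq1.9$.

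For $\eta\in(0,1)$ we have $\la g,r^2\mathbf 1_{r<\eta}\ra\leq\eta\la g,r\ra\leq\eta X^{1/2}$, as well as
\[
g(r>1/\eta)\leq\eta^2,\qquad g(m>1/\eta)\leq\eta,\qquad g(r\geq\eta,\ m<\eta^3)\leq\eta X.
\]
Since $1-e^{-Lr^2/2}\leq\min(1,Lr^2)$, the set $\mathcal C=\{\eta\leq r\leq1/\eta,\ \eta^3\leq m\leq1/\eta\}$ works for small $\eta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{absorb}]
Let $\mathcal N=\la g,1\ra=\tau N$ and $n=g(\mathcal C)$. Eventually $1.8\leq n\leq C$. By Lemma \ref{ang}(a), $\A K\geq1-o(1)$ as soon as $y$ or $y_*$ lies in $\mathcal C$. Hence \eqref{geq} gives
\[
\tau\mathcal N'\leq(1+C\g)\mathcal N-(1-o(1))\big(n\mathcal N-n^2/2\big)\leq-\tfrac12\mathcal N+C.
\]
So eventually $1.8\leq\mathcal N\leq C$, and $N\to0$.

Let $\phi$ be $m^{-1/2}$ or $r^{-1/2}$. By Lemma \ref{ang}(d),
\[
\tfrac12X^{-\g/2}\iint K\Delta\phi\,gg\leq-X^{-\g/2}\iint(\phi-\phi_*)_+\mathbf 1_{\mathcal C}(y_*)\,\A K\,gg\leq-1.7\la g,\phi\ra+C.
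\]
Then \eqref{geq} gives $\tau\la g,\phi\ra'\leq-0.1\la g,\phi\ra+C$. We conclude that eventually $\la g,W+r^2/m\ra\leq C$. Finally, $\mu[f_t]$ is the image of $g/\mathcal N$ under $(m,p)\mapsto(\mathcal Nm,\sqrt{d\mathcal N}p)$.
\end{proof}

\section{The limit $\e\to0$ and the reference solution}\label{sec3}

Until $C_1$ is fixed in Section \ref{secref}, constants and $o(1)$ terms may depend on it.

\subsection{Estimates on the kernel}
Let $\mathsf L=(U(y)W(y_*))^{1/20}$. By \eqref{young}, $W^{1/20}\tw$ is integrable uniformly on $\M$.

\begin{lem}\label{lemK}
Let $\mu,\nu\in\M$. Then $|\bar K(\mu)-1|\leq C\e$ and $0.48\leq\beta(\mu)\leq\frac12$, with $\frac12-\beta(\mu)\leq C\e$. Both $k=K$ and $k=k_\mu$ satisfy
\begin{gather}
k\leq C\mathsf L,\qquad|k-1|\leq C\e\mathsf L\mathsf s,\qquad\A\big(|\partial_1k|+|\partial_2k|\big)\leq C\e\mathsf L,\label{k1}\\
\int k(y,y_*)\,\nu(dy_*)\geq1-C\e\qquad\text{for all }y.\label{k2}
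\end{gather}
\end{lem}

\begin{proof}
Since $|v_*|\sin\vartheta\leq|u|\leq|v|+|v_*|$, we have
\[
K\leq C(UU_*)^{C\e},\qquad |\log K|\leq C\e\big(\log(UW_*)+\mathsf s\big).
\]
The inequality $|K-1|\leq\max(1,K)|\log K|$ then gives the first two bounds in \eqref{k1} for $K$.

Lemma \ref{ang}(e) gives $\A|\partial_1\log K|\leq\e$ and
\[
\A|\partial_2\log K|\leq\g r^{\theta-1}\min(1,2|v|/|v_*|)\leq2\g(m|v_*|)^{\theta-1}\leq2\g(UW_*)^{1/40}.
\]
This gives the third bound for $K$. Integrating, we get $|\bar K(\mu)-1|\leq C\e$, hence \eqref{k1} for $k_\mu$ and $|\beta(\mu)-\frac12|\leq C\e$. Lemma \ref{ang}(c) gives $\beta(\mu)\leq\frac12$. Finally, \eqref{k2} follows from $\A K\geq\mathsf b_*$ and $|\mathsf b-1|\leq C\e W^{1/20}$.
\end{proof}

\subsection{Contraction in a Fourier norm}
For the difference $h$ of two normalized admissible measures, let
\[
\hat h(\zeta,\xi)=\la h,e^{i\zeta m+i\xi\cdot p}\ra,\qquad Q=|\zeta|+|\xi|^2,\qquad|h|_F=\sup_{Q>0}Q^{-5/4}|\hat h|.
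\]
The average of $e^{i\zeta m+i\xi\cdot p}$ over the direction of $p$ can be written as $1+i\zeta m-|\xi|^2r^2/(2d)+\tilde e$. Treating the cases $Q(m+r^2)\leq1$ and $Q(m+r^2)>1$ separately, we find
\[
|\tilde e|+m|\partial_m\tilde e|\leq CQ^{5/4}(m+r^2)^{5/4},\qquad|\partial_r\tilde e|\leq CQ^{5/4}(m+r^2)^{3/4}.
\]
Thus $\|\tilde e\|_-\leq CQ^{5/4}$. Since $h$ annihilates $1,m,r^2$, this gives $|h|_F\leq C\|h\|_*$.

\begin{lem}\label{four}
Let $\mu_s,\nu_s\in\M$, $h=\mu-\nu$ and $\sigma=\mu+\nu$. Suppose that
\begin{equation}\label{heq0}
\frac d{ds}\la h,\phi\ra=\iint\Delta\phi\,h\sigma+\la h,\phi-D_{\beta(s)}\phi\ra+\mathcal E_s(\phi),
\end{equation}
where $0.48\leq\beta(s)\leq\frac12$ and $\mathcal E_s$ is linear with $|\mathcal E_s(\phi)|\leq\epsilon(s)\|\phi\|_-$. Then
\[
|h_s|_F\leq e^{-(s-s_0)/5}|h_{s_0}|_F+C\int_{s_0}^se^{-(s-s')/5}\epsilon(s')\,ds'.
\]
\end{lem}

\begin{proof}
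For $\phi=1,m,r^2$, all the other terms in \eqref{heq0} vanish, so $\mathcal E_s(\phi)=0$. Therefore
\[
\partial_s\hat h+\zeta\partial_\zeta\hat h+\beta\,\xi\cdot\nabla_\xi\hat h=(\hat\sigma-1)\hat h+\mathcal E_s(\tilde e).
\]
We have $\operatorname{Re}(\hat\sigma-1)\leq1$. Along characteristics, $\log Q^{5/4}$ grows at a rate at least $\frac54\cdot0.96=\frac65$. Duhamel's formula gives the result.
\end{proof}

\subsection{The solution issued from $G_0$}\label{secref}

\begin{proof}[Proof of Proposition \ref{ref}]
Let $C_1>\la G_0,W\ra$, and suppose that $\nu_s\in\M$ on $[0,s_1]$. From $\hat G_0=(1-i\zeta+|\xi|^2/2)^{-1}$ one checks that $G_0$ is a steady state of \eqref{norm} with $k=1$ and $\beta=\frac12$. So $h=\nu-G_0$ satisfies \eqref{heq0} with $\beta=\beta(\nu)$ and
\[
\mathcal E_s(\phi)=\iint(k_\nu-1)\Delta\phi\,\nu\nu-\big(\beta(\nu)-\tfrac12\big)\la G_0,r\partial_r\phi\ra.
\]
By Lemma \ref{lemK}, $|\mathcal E_s(\phi)|\leq C\e\|\phi\|_-$. Since $\nabla_p\cdot(pG_0)\in L^1$, we also have $|\mathcal E_s(\phi)|\leq C\e\sup|\phi|$. Lemma \ref{four} gives $|h_s|_F\leq C\e$.

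It follows that $\|G_0*h_s\|_{\TV}=o(1)$. Indeed, approximate $G_0$ in $L^1$ by some $\Gamma\in C_c^\infty$. Then $\|\Gamma*h_s\|_\infty\leq C_\Gamma|h_s|_F$ by Fourier inversion, and the moment bound makes the measures $|\Gamma*h_s|$ uniformly tight.

We have $\iint\Delta\phi\,h\sigma=\la2G_0*h+h*h-2h,\phi\ra$, and dilations preserve total variation. Duhamel's formula thus gives
\[
\|h_s\|_{\TV}\leq\int_0^se^{-(s-s')}\big(\|h_{s'}\|_{\TV}^2+o(1)\big)\,ds'.
\]
Hence $\|h_s\|_{\TV}=o(1)$ on $[0,s_1]$, uniformly in $s_1$.

It remains to improve the moment bound. By \eqref{norm}, \eqref{k1} and \eqref{r4},
\[
\frac d{ds}\la\nu,m^2\ra\leq3-\la\nu,m^2\ra,\qquad\frac d{ds}\la\nu,r^4\ra\leq7d^2-\frac12\la\nu,r^4\ra.
\]
Fix a rotation-invariant compact set $\mathcal C'\subset Y\setminus\{p=0\}$ with $G_0(\mathcal C')\geq0.9$. Then $\nu_s(\mathcal C')\geq0.9-o(1)$. For $\phi=m^{-1/2}$ or $r^{-1/2}$, Lemma \ref{ang}(a),(d) gives
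\[
\frac d{ds}\la\nu,\phi\ra\leq-2\iint(\phi-\phi_*)_+\mathbf 1_{\mathcal C'}(y_*)\,\A k_\nu\,\nu\nu+\frac32\la\nu,\phi\ra\leq-0.1\la\nu,\phi\ra+2\max_{\mathcal C'}\phi.
\]
These inequalities give $\la\nu_s,W\ra\leq C_0'$ on $[0,s_1]$. The constant $C_0'$ depends only on $d$, provided $\e$ is small in terms of $C_1$.

We now fix $C_1=2\max(C_0,C_0',\la G_0,W\ra)$. The function $s\mapsto\la\nu_s,W\ra$ is lower semicontinuous, and by Lemma \ref{cauchy} it has no upward jumps. So it never exceeds $C_0'$.
\end{proof}

\section{Stability and uniqueness}\label{sec4}

In Sections \ref{s41}--\ref{s43}, $\mu_s$ and $\nu_s$ are as in Proposition \ref{contr}. We write
\[
h=\mu-\nu,\qquad\sigma=\mu+\nu,\qquad k=k_\mu,\qquad D=D_{\beta(\mu)},\qquad\Sigma(y)=\int k\,\sigma(dy_*).
\]
By \eqref{k2}, $\Sigma\geq15/8$.

\subsection{The equation for the difference}\label{s41}
Subtracting the two equations \eqref{norm} gives
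\begin{equation}\label{heq}
\frac d{ds}\la h,\phi\ra=\iint k\Delta\phi\,h\sigma+\la h,\phi-D\phi\ra+\mathcal R_0(\phi),
\end{equation}
where
\[
\mathcal R_0(\phi)=\Big(\frac{\bar K(\nu)}{\bar K(\mu)}-1\Big)\iint k_\nu\Delta\phi\,\nu\nu-\big(\beta(\mu)-\beta(\nu)\big)\la\nu,r\partial_r\phi\ra.
\]
Introduce
\begin{gather*}
\varkappa_0=1,\qquad\varkappa_1=m/m',\qquad\varkappa_2=(r/r')^\theta|\partial_rr'|,\\
x_0=1,\qquad x_1=m,\qquad x_2=r^\theta.
\end{gather*}
Then $|\partial_j[\phi(y')]|=\varkappa_j|(\partial_j\phi)(y')|$ for $j=1,2$. Since $|\partial_rr'|\leq1$ and $r'\geq r\sin\vartheta$,
\begin{equation}\label{kap}
\varkappa_j\leq(\sin\vartheta)^{-\theta},\qquad\varkappa_jx_j(y')\leq x_j(y),\qquad\A\varkappa_2\leq\min(1,2r/r_*)^\theta.
\end{equation}
The last bound comes from Lemma \ref{ang}(e) and Jensen's inequality. Note that $\A[\mathsf s(\sin\vartheta)^{-\theta}]<\infty$, because $d\geq2$ and $\theta<1$.

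Define
\[
\J_j\phi=\int k\big[\varkappa_j\phi(y')-\phi(y)\big]\sigma(dy_*)+\phi-D\phi.
\]
Since $\la h,1\ra=0$, equation \eqref{heq} can be written as
\begin{equation}\label{heq2}
\frac d{ds}\la h,\phi\ra=\la h,\J_0\phi\ra+\mathcal R(\phi),\qquad\mathcal R(\phi)=\mathcal R_0(\phi)-\iint(k-1)\phi_*\,h\sigma.
\end{equation}

\begin{lem}\label{lemR}
For any $\mu,\nu\in\M$,
\begin{equation}\label{par}
|\bar K(\mu)-\bar K(\nu)|+|\beta(\mu)-\beta(\nu)|\leq C\e\|h\|_*.
\end{equation}
Moreover $|\mathcal R(\phi)|\leq C\e\|h\|_*\|\phi\|$, and $h$ satisfies \eqref{heq0} with $\epsilon(s)=C\e\|h_s\|_*$.
\end{lem}

\begin{proof}
Consider the four functions of $y$
\[
\int(K-1)\,\sigma(dy_*),\quad\int(k-1)p\cdot p_*\,\sigma(dy_*),\quad\int(k-1)\phi_*\,\sigma(dy_*),\quad\int(k-1)\Delta\phi\,\sigma(dy_*).
\]
By \eqref{young}, \eqref{k1} and \eqref{kap}, their norms $\|\cdot\|$ are at most $C\e$, $C\e$, $C\e\|\phi\|$ and $C\e\|\phi\|_-$ respectively.

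Pairing the first with $h$ gives $\bar K(\mu)-\bar K(\nu)$. Pairing the second with $h$ gives $d\,(\beta(\mu)-\beta(\nu))$, up to the term $(\bar K(\nu)/\bar K(\mu)-1)\iint k_\nu p\cdot p_*\,\nu\nu$. This proves \eqref{par}.

Both $|\iint k_\nu\Delta\phi\,\nu\nu|$ and $|\la\nu,r\partial_r\phi\ra|\leq\|\phi\|\la\nu,r^{1-\theta}\tw\ra$ are at most $C\|\phi\|$. So $|\mathcal R_0(\phi)|\leq C\e\|h\|_*\|\phi\|$. The third and fourth functions give the two remaining claims.
\end{proof}

The jump rates in $\J_j$ are unbounded, so this operator cannot be treated as a small perturbation. We use a drift inequality instead.

\begin{lem}\label{drift}
We have $\J_0w\leq-cw+C$, and $\J_j\tw\leq-c\tw+Cx_j$ for $j=0,1,2$.
\end{lem}

\begin{proof}
Let $a\in\{\frac12,\frac34\}$. We treat the monomials of $w_a$ in turn.

For $\phi=m^{-a/2}$ we have $\phi(y')\leq\phi_*$ and $\phi-D\phi\leq\frac{11}8\phi$. Hence $\J_j\phi\leq-\frac12\phi+CU^{1/20}$.

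For $\phi=m^{1+a}$ or $r^{2+2a}$ we have $\phi-D\phi\leq-0.4\,\phi$. Write
\[
\varkappa_j\phi(y')-\phi=\varkappa_j(\phi(y')-\phi)+(\varkappa_j-1)\phi.
\]
The difference $|\phi(y')-\phi|$ is at most $C(m^am_*+m_*^{1+a})$ in the first case and $C(r^{1+2a}r_*+r_*^{2+2a})$ in the second. So the first term contributes at most
\begin{equation}\label{low}
CU^{1/20}\big(1+m^a+r^{1+2a}\big).
\end{equation}
The second term is nonpositive for $j=0,1$. For $j=2$ we use $\A\varkappa_2\leq1$, Lemma \ref{ang}(b), and the bound
\[
|\varkappa_2-1|\leq C\min(1,r_*/r)(\sin\vartheta)^{-\theta}.
\]
This bound follows from \eqref{kap} if $r_*\geq r/2$, and from Taylor's formula otherwise. We obtain
\[
\A[K(\varkappa_2-1)]\leq\A[(K-K_\vee)(\varkappa_2-1)]\leq C\mathsf L\,\mathsf q\min(1,r_*/r)\leq C\mathsf L\min(r_*/r,\,m_*/m),
\]
where the last step uses $\mathsf q\leq\min(1,|v|/|v_*|)$. So the second term also contributes at most \eqref{low}.

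The quantity \eqref{low} is at most $Cw_a^{1/10+5/7}$. Therefore $\J_jw_a\leq-cw_a+C$. This proves the claims for $j=0$. It also proves the claim for $j=1$, since $1\leq\delta\tw+C_\delta m$ for any $\delta>0$.

For $j=2$ it remains to consider a region $\{\tw\leq L,\ r\leq r_0\}$, with $L$ fixed and $r_0$ small. There $\A\varkappa_2\leq(2r/r_*)^{1/100}$ gives $\int k\varkappa_2\tw(y')\,\sigma(dy_*)\leq Cr^{1/100}$. Hence $\J_2\tw\leq Cr^{1/100}-\frac12\tw\leq-\frac14\tw$.
\end{proof}

\subsection{Regularity for the backward equation}\label{s42}
Fix an interval $[s_1-T,s_1]\subset[s_0,\infty)$ and use the backward time $\rho=s_1-s$. Given $\phi$, define $\psi^{-1}=0$ and, for $n\geq0$,
\begin{equation}\label{pic}
\partial_\rho\psi^n+D\psi^n+(\Sigma-1)\psi^n=\int k\,\psi^{n-1}(y')\,\sigma(dy_*),\qquad\psi^n_0=\phi.
\end{equation}
This is the Picard scheme for $\partial_\rho\psi=\J_0\psi$. Each step is solved explicitly along the characteristics of $D$ and preserves order. The iterates are $C^1$ by dominated convergence: locally in $y$, the angular singularities of the derivatives are at most $(\sin\vartheta)^{-\theta}$ and $\g(\sin\vartheta)^{\g-1}$.

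\begin{lem}\label{back}
Let $\e$ and $\delta_0$ be small, and let $\|\phi\|\leq1$. Then $\|\psi^n_\rho\|\leq C_T$ for all $n$ and all $\rho\leq T$. There is also $\delta_T>0$ such that
\[
|\phi|\leq\delta_T\tw\quad\Longrightarrow\quad\sup_n\|\psi_T^n\|\leq Ce^{-cT}.
\]
Here $c$ and $C$ do not depend on $T$.
\end{lem}

\begin{proof}
\emph{Step 1: the values.} By Lemma \ref{drift}, $e^{-c\rho}w+Ce^{2\rho}$ and $e^{C\rho}\tw$ are supersolutions of $\partial_\rho\psi=\J_0\psi$. By induction on $n$, $|\psi^n_\rho|\leq e^{-c\rho}w+Ce^{2\rho}$. So
\[
\Xi(\rho):=\sup_n\sup_y|\psi^n_\rho|/w\leq Ce^{2\rho}.
\]
If $|\phi|\leq\delta_T\tw$, then also $|\psi^n_\rho|\leq\delta_Te^{C\rho}\tw$. We use the first bound where $w\geq Ce^{(2+c)T}$. We use the second on the complement, where $\tw$ is bounded. For small $\delta_T$ this gives $\Xi(\rho)\leq2e^{-c\rho}$ on $[0,T]$.

\emph{Step 2: a strict supersolution.} Fix an isotropic $\Gamma\in C_c^\infty(Y)$ with $0\leq\Gamma\leq G_0$ and $\int\Gamma\geq0.9$. For $j=1,2$, and constants $A,L$ to be chosen, set
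\begin{gather*}
\Omega_j=\tw+Ax_j,\qquad\mathcal K=\{\tw\leq L\},\\
\mathcal G_j(y)=\int\big[\varkappa_j\tw(y')+Ax_j(y)\big]\,\big|k\sigma-\mathbf 1_{\mathcal K}(y)\Gamma\big|(dy_*).
\end{gather*}
We claim that, for some $c_1>0$,
\begin{equation}\label{sup}
\mathcal G_j-(\Sigma-1)\Omega_j-D\Omega_j\leq-c_1\Omega_j.
\end{equation}

We have $x_j-Dx_j\leq0.6\,x_j$. By Lemma \ref{drift}, outside $\mathcal K$ the left-hand side of \eqref{sup} is at most $-c\tw+(C+0.6A)x_j$.

For $y\in\mathcal K$, the measure $(\Gamma-k\sigma)_+$ is bounded by $\Gamma$, and its mass is at most
\[
\int|k-1|\,G_0(dy_*)+\|\nu-G_0\|_{\TV}\leq C_L(\e+\delta_0).
\]
On $\mathcal K\times\operatorname{supp}\Gamma$, the function $\varkappa_j\tw(y')$ is at most $C_L(\sin\vartheta)^{-\theta}$, which is $\Gamma$-integrable. Now use
\[
|k\sigma-\Gamma|=k\sigma-\Gamma+2(\Gamma-k\sigma)_+.
\]
On $\mathcal K$, the left-hand side of \eqref{sup} is therefore at most $-c\tw+(C-0.3A)x_j$, plus a term that tends to $0$ with $\e+\delta_0$.

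Choose $A=4C$, then $L$ large, and then $\e$ and $\delta_0$ small. Both bounds are then at most $-\frac c2\tw$. This proves \eqref{sup}, since $\Omega_j\leq C\tw$.

\emph{Step 3: the derivatives.} Differentiating \eqref{pic}, we find that $u^n=\partial_j\psi^n$ satisfies
\[
\partial_\rho u^n+Du^n+(\Sigma-1+e_j)u^n=\int k\,\partial_j[\psi^{n-1}(y')]\,\sigma(dy_*)+S^n
\]
along characteristics. Here $e_1=0$, $e_2=\beta(\mu)(1-\theta)\geq0$, and
\[
S^n=\int(\partial_jk)\big[\psi^{n-1}(y')-\psi^n(y)\big]\sigma(dy_*).
\]
By \eqref{k1} and \eqref{young}, $|S^n|\leq C\Xi\tw$.

For $y\in\mathcal K$ we split $k\sigma=\Gamma+(k\sigma-\Gamma)$ in the integral on the right-hand side. The part involving $\Gamma$ equals $\partial_j\int\psi^{n-1}(y')\Gamma(y'-y)\,dy'$, which is at most $C\Xi$ in modulus. Consequently, if $|u^{n-1}|\leq\Theta(\rho)\Omega_j$, then by \eqref{kap} the whole right-hand side is bounded by $\Theta\,\mathcal G_j+C\Xi\,\Omega_j$, for every $y$.

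Let $\Theta$ solve $\frac{d\Theta}{d\rho}=-c_1\Theta+C\Xi$ with $\Theta(0)=1$. By \eqref{sup} and induction, $|u^n|\leq\Theta\,\Omega_j$ for all $n$. The two bounds on $\Xi$ from Step 1 give the two claims.
\end{proof}

\subsection{Contraction}\label{s43}

\begin{proof}[Proof of Proposition \ref{contr}]
By \eqref{heq2} and \eqref{pic},
\[
\frac d{ds}\la h_s,\psi^n_{s_1-s}\ra=\iint k\,(\psi^n-\psi^{n-1})(y')\,h\sigma+\mathcal R(\psi^n).
\]
The differences $\psi^n-\psi^{n-1}$ are dominated by the corresponding differences for the datum $|\phi|$. The latter are nonnegative, and their sum is at most $C_T\|\phi\|w$ by Step 1 above. So the time integral of the first term tends to $0$ as $n\to\infty$, by dominated convergence. Lemmas \ref{lemR} and \ref{back} then give
\begin{equation}\label{dual}
|\la h_{s_1},\phi\ra|\leq\|h_{s_1-T}\|_*\sup_n\|\psi^n_T\|+C_T\e\|\phi\|\int_{s_1-T}^{s_1}\|h_s\|_*\,ds.
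\end{equation}
Applying this on subintervals and using Gronwall's lemma, we get
\begin{equation}\label{gron}
\|h_{s+s'}\|_*\leq C_T\|h_s\|_*\qquad(s\geq s_0,\ 0\leq s'\leq T).
\end{equation}

Let $\|\phi\|\leq1$. We construct a smooth approximation $\phi^\sharp$ in three operations. First multiply $\phi$ by a cutoff that equals $1$ on $\{L^{-1}\leq m\leq L,\ r\leq L\}$ and whose derivatives $\partial_1,\partial_2$ are bounded independently of $L$. Then replace $r$ by $\max(r,\delta)$. Finally mollify at a scale much smaller than $\delta$.

We have $w/\tw\to0$ as $\tw\to\infty$, and $r^{-\theta}$ is integrable at $0$. So we can choose these parameters, in terms of $T$ only, to ensure that
\[
\phi^\sharp\in C_c^\infty(Y),\qquad\|\phi-\phi^\sharp\|\leq C,\qquad|\phi-\phi^\sharp|\leq\delta_T\tw,
\]
with $C$ independent of $T$. The support and the derivatives of $\phi^\sharp$ are bounded in terms of $T$. By Fourier inversion, $|\la h,\phi^\sharp\ra|\leq A_T|h|_F$ for some constant $A_T$.

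Apply \eqref{dual}, \eqref{gron} and Lemma \ref{back} to $\phi-\phi^\sharp$. This gives
\[
\|h_{s+T}\|_*\leq(Ce^{-cT}+C_T\e)\|h_s\|_*+A_T|h_{s+T}|_F.
\]
On the other hand, Lemmas \ref{four} and \ref{lemR} give
\[
|h_{s+T}|_F\leq e^{-T/5}|h_s|_F+C_T\e\|h_s\|_*.
\]
Fix $T$ such that $Ce^{-cT}\leq\frac14$ and $e^{-T/5}\leq\frac14$, and then take $\e$ small. The quantity $\|h\|_*+A_T|h|_F$ is then at least halved over each interval of length $T$. It is bounded by a constant at time $s_0$, so \eqref{gron} completes the proof.
\end{proof}

\subsection{Uniqueness and convergence}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{mom}]
Let $\nu_s$ be the solution of Proposition \ref{ref}. Applying Proposition \ref{contr} to $\nu_s$ and its time translates gives $\|\nu_{s+s'}-\nu_s\|_*\leq Ce^{-cs}$ for all $s,s'\geq0$. The family $(\nu_s)$ is tight, so it converges narrowly to a measure $G$, and $\|\nu_s-G\|_*\leq Ce^{-cs}$. By Proposition \ref{absorb} and Fatou's lemma, $G$ is admissible. It is normalized by uniform integrability, so $G\in\M$.

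For $\phi\in C_c^\infty(Y)$, the right-hand side of \eqref{norm} is narrowly continuous on $\M$. Since $\la\nu_s,\phi\ra$ is bounded, this right-hand side vanishes at $G$. Now undo the change of variables, using \eqref{scales} with $\mu\equiv G$. We obtain a family $f_t$ that satisfies \eqref{eq} for smooth compactly supported $\phi$. Both sides of \eqref{eq} are finite measures, so it holds for all bounded $\phi$. This is a self-similar solution with profile $G$.

Let $f$ be any solution. By Proposition \ref{absorb}, $\mu_s\in\M$ for large $s$. Proposition \ref{contr} then gives
\[
\|\mu_s-G\|_*=O(e^{-cs}).
\]
In particular, every profile equals $G$.

Set $\beta=\beta(G)$. By \eqref{par}, $\beta(\mu_s)$ and $\bar K(\mu_s)$ converge exponentially. Then \eqref{scales} gives, for some $c',c''>0$,
\[
\varpi=c'e^{\beta s}\big(1+O(e^{-cs})\big),\qquad\frac{dt}{ds}=c''e^{s/\alpha}\big(1+O(e^{-cs})\big).
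\]
Since $\ell=\ell(0)e^s$, integrating the second relation proves the theorem.

For the corollary, write $\la f_t,m^ar^b\ra=N\ell^a\varpi^b\la\mu_s,m^ar^b\ra$. The last factor converges to $\la G,m^ar^b\ra>0$ by uniform integrability. For $(a,b)=(\lambda-\g,\g)$, relation \eqref{hyper} shows that $N\ell^a\varpi^b$ is asymptotic to a multiple of $1/t$.
\end{proof}

\subsection{The anomalous exponent}

\begin{proof}[Proof of Theorem \ref{expo}]
The strict inequality follows from Lemma \ref{ang}(c). The convergence $\|G-G_0\|_{\TV}\to0$ follows from Proposition \ref{ref} and lower semicontinuity.

If $\g=0$, then $\beta=\frac12$. Let $\g>0$. By isotropy,
\[
\frac{\beta-\frac12}\g=\frac1{d\,\bar K(G)}\iint\Lambda\,\frac{|u|^\g-1}\g\,p\cdot p_*\,GG.
\]
As $\e\to0$, the factor $\Lambda(|u|^\g-1)/\g$ tends to $\log|u|$, and it is bounded by $C\mathsf L\mathsf s$. The uniform moment bound and the convergence in total variation show that the right-hand side tends to $d^{-1}\iint\log|u|\,p\cdot p_*\,G_0G_0$.

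To compute this integral, condition on the masses and put $\bar m=mm_*/m'$. Then $V=p'/m'$ and $Z=\sqrt{\bar m}\,u$ are independent centred Gaussian vectors, with covariances $\mathrm{Id}/m'$ and $\mathrm{Id}$. Moreover $p=mV+\bar mu$ and $p_*=m_*V-\bar mu$. Gaussian integration by parts gives
\[
\mathbb E\big[p\cdot p_*\log|u|\big]=\bar m\,\mathbb E\big[(d-|Z|^2)\log|Z|\big]=-\bar m\,\mathbb E\big[Z\cdot\nabla\log|Z|\big]=-\bar m.
\]
Finally, $\iint\bar m\,e^{-m-m_*}\,dm\,dm_*=\frac13$.
\end{proof}

\appendix
\section{Technical results}\label{app}

\subsection{Angular averages}

\begin{lem}\label{ang}
Let $d\geq2$, let $\g$ be small, and let $p,p_*\neq0$.
\begin{enumerate}
\item[(a)] $\A K\geq K_\vee\geq\max(\mathsf b,\mathsf b_*)$ and $K\leq2^\g K_\vee$.
\item[(b)] $|K-K_\vee|\leq C\g\,\mathsf q\,\mathsf s\,K_\vee$.
\item[(c)] $\A[Kp\cdot p_*]\leq0$, with strict inequality if $\g>0$.
\item[(d)] $\A[K\Delta\phi]\leq-|\phi-\phi_*|\,\A K$ for $\phi=\min(m^{-1/2},n)$ and $\phi=\min(r^{-1/2},n)$, where $0<n\leq\infty$.
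\item[(e)] $\A|r\partial_r\log r'|\leq\min(1,2r/r_*)$. The same holds with $|v|,|v_*|,|u|$ in place of $r,r_*,r'$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the bounds $r'\geq\max(r,r_*)\sin\vartheta$ and $|u|\geq\max(|v|,|v_*|)\sin\vartheta$.

(a) The function $|x|^\g$ is subharmonic for $d\geq2$, so $\A|u|^\g\geq|v|^\g$. This average is symmetric in $|v|$ and $|v_*|$. The other bounds are immediate.

(b) The ratio $x=|u|/\max(|v|,|v_*|)$ lies in $[\sin\vartheta,2]$ and satisfies $|x-1|\leq\mathsf q$. Hence $|x^\g-1|\leq2\g|\log x|\leq4\g\,\mathsf q\,\mathsf s$.

(c) The kernel is a decreasing function of $\cos\vartheta$, strictly so if $\g>0$, and the law of $\cos\vartheta$ is symmetric.

(d) It suffices to show that $\A[K\phi(y')]\leq2\min(\phi,\phi_*)\A K$. This is clear for the first function. For the second, $\phi(y')\leq(\sin\vartheta)^{-1/2}\min(\phi,\phi_*)$. The density of $\vartheta$ is proportional to $\sin^{d-2}\vartheta$, so $\A(\sin\vartheta)^{-1/2}$ is largest for $d=2$. In that case it is strictly less than $2$, because $\sin\vartheta>2\vartheta/\pi$ on $(0,\pi/2)$. We conclude by (a).

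(e) If $r\leq r_*/2$, use $|r\partial_r\log r'|\leq r/r'\leq2r/r_*$. In general,
\[
r\partial_r\log r'=\frac12+\frac{r^2-r_*^2}{2(r')^2}.
\]
For a unit vector $e$, a uniformly distributed unit vector $e_*$ and $0\leq x<1$, the Poisson formula gives $\A|e+xe_*|^{-d}=(1-x^2)^{-1}$. By Jensen's inequality, $\A|e+xe_*|^{-2}\leq(1-x^2)^{-1}$. Hence $\A[|r^2-r_*^2|/(r')^2]\leq1$.
\end{proof}

\subsection{The Cauchy problem}
The following argument is classical \cite{No,FM}. We include it for our class of data.

\begin{lem}\label{cauchy}
For small $\e$, every admissible $f_0$ generates a unique global solution. Identity \eqref{eq} holds whenever $|\phi|\leq C\tw$. For $\phi=m^2,\ r^4,\ m^{-1/2},\ r^{-1/2},\ r^2/m$, it holds in integrated form with $\leq$ in place of $=$.
\end{lem}

\begin{proof}
Let $\varphi=(1+m+|v|^{1/4})^{1/4}$. Then $\varphi^4\leq CW$ and $K\leq C\varphi\varphi_*$. Since $|v'|\leq\max(|v|,|v_*|)$, we have $\Delta\varphi^j\leq0$ for $0\leq j\leq4$.

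For the bounded kernel $\min(K,n)$, iteration in total variation gives a global, nonnegative, isotropic solution $f^n$. Its moment $\la f^n,\varphi^4\ra$ is nonincreasing. For two solutions $f,\tilde f$ with kernels $K^1,K^2\leq K$, the bound $\varphi(y')+\varphi_*-\varphi\leq2\varphi_*$ gives
\[
\frac d{dt}\la|f-\tilde f|,\varphi\ra\leq C\la f+\tilde f,\varphi^2\ra\la|f-\tilde f|,\varphi\ra+\iint|K^1-K^2|(\varphi+\varphi_*)\,\tilde f\tilde f.
\]
This proves uniqueness. For $f^n$ and $f^{n'}$ with $n'\geq n$, we have $|K^1-K^2|\leq K^2/n$, where the last $K^2$ is the square of $K$. So the last term is $O(1/n)$, and $(f^n)$ converges to a measure $f$ satisfying \eqref{eq}.

Put $m_n=\min(m,n)$ and $r_n=\min(r,n)$. Then
\[
\Delta m_n^2\leq2m_nm_{n*},\qquad\Delta r_n^4\leq7\big(r_n^3r_{n*}+r_nr_{n*}^3\big).
\]
The bound on $\la f,\varphi^4\ra$, H\"older's inequality and Gronwall's lemma bound $\la f,m_n^2+r_n^4\ra$ locally in time, uniformly in $n$. Fatou's lemma then gives the claim for $m^2$ and $r^4$.

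For $m^{-1/2}$ and $r^{-1/2}$, use the truncations in Lemma \ref{ang}(d) and Fatou's lemma. The inequality in (d) is trivially true when $p$ or $p_*$ vanishes. In particular, $f_t$ does not charge $\{p=0\}$.

With these moments, \eqref{eq} extends to $|\phi|\leq C\tw$ by dominated convergence. For the energy, take convex functions $\Phi_n$ of linear growth that increase to $|v|^2$. Then $\Delta(m\Phi_n(v))\leq0$, and Fatou's lemma applies again.
\end{proof}

\end{document}
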